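\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opL}{\mathrm{L}}
\newcommand{\opU}{\mathrm{U}}
\newcommand{\lk}{\leftrightarrow}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\JMS}{JMS}

\title[Products of Jordan multiplication operators]{A short proof that Jordan multiplication operators generate all endomorphisms of a matrix space}
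\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a field in which $2\neq0$. Gogi\'c, Kazalicki and Toma\v{s}evi\'c showed that each linear map $M_n(\K)\to M_n(\K)$ factors into maps of the form $X\mapsto(AX+XA)/2$. We give a short, self-contained proof for all $n$ and all such $\K$, which needs neither computer algebra nor character sums. A $2\times2$ matrix of order four supplies the inverses required in characteristic zero. The elementary transvections then come from a single calculation and the self-adjointness of Jordan multiplication. Finally, two families of determinants are monomials of consecutive degrees, which yields every determinant over every field at once.
\end{abstract}

\keywords{Jordan algebra, multiplication operator, transvection, endomorphism semigroup}
\subjclass[2020]{17C55, 15A04, 20M20}

\maketitle

\section{Introduction}

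Fix a field $\K$ with $\operatorname{char}\K\ne2$. The vector space $V:=M_n(\K)$ becomes a Jordan algebra $M_n(\K)^+$ under the product $A\circ X:=(AX+XA)/2$. Each matrix $A$ defines a \emph{multiplication operator}
\[
\opL_A\colon V\to V,\qquad X\mapsto A\circ X,
\]
and the finite products of these operators form the \emph{Jordan multiplication semigroup}
\[
\cS:=\JMS(M_n(\K)^+)\subseteq\End_\K(V).
\]
It contains the scalar operators $\opL_{aI}=a\id$. A \emph{unit} of $\cS$ is an invertible operator $T$ such that both $T$ and $T^{-1}$ lie in $\cS$.

This semigroup arose in the study of maps that preserve the Jordan product but are not assumed to be additive. Gogi\'c and Toma\v{s}evi\'c found that $\cS$ carries any nonzero matrix to any other matrix \cite[Proposition~2.2]{GT}. Together with Kazalicki, they then determined $\cS$ completely.

\begin{theorem}[{\cite[Theorem~1.1]{GKT}}]\label{thm:main}
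For every $n\ge1$ and every field $\K$ with $\operatorname{char}\K\neq2$,
\[
\JMS(M_n(\K)^+)=\End_\K(M_n(\K)).
\]
\end{theorem}

The theorem has since been used to classify the product-preserving maps from $M_n(\K)^+$, $n\ge2$, to arbitrary $2$-torsion-free Jordan rings \cite{GKT2}. A related problem, in which the factors must be idempotent, is treated in \cite{GT2}.

To our knowledge, the proof in \cite{GKT} is the only one so far. We give a much shorter one. The case $n=1$ is covered by the scalar operators, so we assume $n\ge2$ from now on. As in \cite{GKT}, we first construct transvections and deduce the following statement, and then deal with determinants and singular operators.

\begin{theorem}[{\cite[Theorem~1.2]{GKT}}]\label{thm:SL}
The semigroup $\cS$ contains $\SL(V)$.
\end{theorem}

The original argument has three laborious parts, and Sections~\ref{sec:U}--\ref{sec:det} replace them in turn.

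Section~\ref{sec:U} shows that $\cS$ contains the transvections $X\mapsto X+tNXN$, where $N$ has rank one and square zero. In characteristic zero, \cite[Appendix~A]{GKT} obtains them from a computer-verified product of sixteen $4\times4$ matrices, with four correcting factors when $n\ge3$. We observe instead that two transvections already available in $\cS$ have a product of order four, so both are units.

Section~\ref{sec:SL} proves Theorem~\ref{thm:SL}. In \cite[Section~3 and Appendix~B]{GKT} this rests on six computer-verified identities in a specially chosen basis of $M_2(\K)$. We keep the idea of conjugating by $\opL_{I+N}$ within a $2\times2$ corner, but we need only one conjugation formula and no special basis.

Section~\ref{sec:det} shows that all determinants occur. In \cite[Section~4]{GKT} there are separate arguments for infinite fields, for $\F_3$, and for the other finite fields, the last using Jacobi sums. We use block matrices $\diag(B,I_{n-2})$, of the kind used there for $\F_3$, and reduce all cases to the identity $a=a^{2n-2}/a^{2n-3}$.

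The easy steps retained from \cite{GKT} are credited and proved where they occur. We assume only basic linear algebra, including the fact that $\SL_d(\K)$ is generated by the elementary matrices $I+tE_{ij}$ with $i\ne j$ and $t\in\K$ \cite[Chapter~XIII, \S9]{Lang}.

\section{Transvections from square-zero matrices}\label{sec:U}

We equip $V$ with the nondegenerate symmetric form $\inner XY:=\Tr(XY)$ and write $T^*$ for the adjoint of $T\in\End_\K(V)$. By cyclicity of the trace, $\opL_A^*=\opL_A$. Hence $\cS$ is closed under taking adjoints. For $X,Y\in V$, define the operator $X\otimes Y$ by
\[
(X\otimes Y)(Z):=\inner YZ X\qquad(Z\in V).
\]
Then $(X\otimes Y)^*=Y\otimes X$, and for invertible $T$,
\begin{equation}\label{eq:conj}
T(X\otimes Y)T^{-1}=T(X)\otimes(T^{-1})^*(Y).
\end{equation}

Let $N$ be a rank-one matrix with $N^2=0$, and put $\opU_N(X):=NXN$. Writing $N$ as a column times a row gives $\opU_N=N\otimes N$. Expanding the products and using $N^2=0$ gives $\opU_N^2=0$ and
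\begin{equation}\label{eq:basic}
\opL_N^2=\tfrac12\opU_N,\qquad \opL_N^3=0,\qquad
\opL_{I+N}\opL_{I-N}=\id-\tfrac12\opU_N .
\end{equation}

We shall also use the operators
\[
m(u):=\opL_{\diag(u,1,\dots,1)}\qquad(u\in\K).
\]
The operator $m(u)$ multiplies the $(1,1)$ entry of a matrix by $u$, multiplies the other entries of the first row and column by $(u+1)/2$, and leaves the rest unchanged.

The next statement is \cite[Proposition~2.6]{GKT}. The reduction in the first paragraph of the proof comes from that paper, as does the idea of inverting one operator $m(u)$ by a product of others.

\begin{proposition}\label{prop:U}
If $N$ has rank one and $N^2=0$, then $\id+t\opU_N\in\cS$ for all $t\in\K$.
\end{proposition}

\begin{proof}
Let $R:=\{t\in\K:\id+t\opU_N\in\cS\}$. This set does not depend on $N$. Indeed, every such $N$ is similar to $E_{12}$, and conjugation by an inner automorphism $\Phi$ of $M_n(\K)$ sends $\opL_A$ to $\opL_{\Phi(A)}$ and $\opU_N$ to $\opU_{\Phi(N)}$. The set $R$ contains $0$, is closed under addition because $\opU_N^2=0$, and is closed under multiplication by squares because $\opU_{sN}=s^2\opU_N$. By \eqref{eq:basic} it contains $-\frac12$, and hence all negative integers. Since
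\[
t=\Bigl(\frac{t+1}2\Bigr)^2-\Bigl(\frac{t-1}2\Bigr)^2,
\]
it suffices to show that $1\in R$. In characteristic $p>0$ this holds because $1=1-p$.

Now let $\operatorname{char}\K=0$. The numbers $u=-6,\,-\frac52,\,\frac1{15}$ have product $1$, and so do the corresponding numbers $\frac{u+1}2=-\frac52,\,-\frac34,\,\frac8{15}$. Thus $m(-6)\,m(-\frac52)\,m(\frac1{15})=\id$, so $g:=m(-6)$ is a unit of $\cS$. Consider the following matrices, placed in the upper left corner of $M_n(\K)$ with zeros elsewhere:
\begin{gather*}
M:=\begin{bmatrix}1&-1\\1&-1\end{bmatrix},\qquad
N:=\begin{bmatrix}1&1\\-1&-1\end{bmatrix},\\
X:=g(N)=\begin{bmatrix}-6&-5/2\\5/2&-1\end{bmatrix},\qquad
Y:=g^{-1}(N)=\begin{bmatrix}-1/6&-2/5\\2/5&-1\end{bmatrix}.
\end{gather*}
Both $M$ and $N$ have rank one and square zero. Since $-1,-6\in R$ and $g^*=g$, the semigroup $\cS$ contains
\[
x:=\id-\opU_M=\id-M\otimes M,\qquad
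y:=g(\id-6\opU_N)g^{-1}=\id-6\,X\otimes Y.
\]
We have
\[
\inner MM=\inner YX=0,\qquad \inner MX=-10,\qquad \inner YM=\tfrac1{30}.
\]
Therefore $V$ is the direct sum of the plane with basis $(10M,X)$ and the subspace $\{M,Y\}^\perp$. On the latter, $x$ and $y$ act as the identity. On the plane, their matrices are
\[
x=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
y=\begin{bmatrix}1&0\\-2&1\end{bmatrix},\qquad\text{so that}\qquad
(xy)^2=\begin{bmatrix}-1&0\\0&-1\end{bmatrix}.
\]
Hence $(xy)^4=\id$ on $V$. It follows that $\id+\opU_M=x^{-1}=y(xy)^3\in\cS$, that is, $1\in R$.
\end{proof}

\section{From linked pairs to \texorpdfstring{$\SL(V)$}{SL(V)}}\label{sec:SL}

We say that $X,Y\in V$ are \emph{linked}, and write $X\lk Y$, if
\[
\inner XY=0\qquad\text{and}\qquad \id+t\,X\otimes Y\in\cS\quad\text{for all }t\in\K.
\]
These operators are then units of $\cS$, since changing the sign of $t$ gives the inverse. Proposition~\ref{prop:U} says that $N\lk N$ for every rank-one square-zero $N$. Our aim is to link any two orthogonal matrix units.

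Parts (b)--(d) of the next lemma are the usual rules for centres and axes of transvections; compare \cite{McLaughlin,Humphries}. Part (d) is a form of Steinberg's commutator relation.

\begin{lemma}\label{lem:rules}
Suppose that $X\lk Y$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $Y\lk X$.
\item If $X'\lk Y$, then $aX+bX'\lk Y$ for all $a,b\in\K$.
\item If $T$ is a unit of $\cS$, then $T(X)\lk(T^{-1})^*(Y)$.
\item If $X'\lk Y'$, $\inner Y{X'}\ne0$ and $\inner X{Y'}=0$, then $X\lk Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take adjoints. For (b), multiply $\id+ta\,X\otimes Y$ by $\id+tb\,X'\otimes Y$; the cross term vanishes because $\inner Y{X'}=0$. Part (c) follows from \eqref{eq:conj}.

For (d), apply (c) to the pair $X'\lk Y'$ and the unit $T:=\id+X\otimes Y$. Since $(T^{-1})^*=\id-Y\otimes X$ fixes $Y'$, we obtain $X'+\inner Y{X'}X\lk Y'$. Now (b) gives $X\lk Y'$.
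\end{proof}

From here on we use the symmetry (a) without comment.

\begin{proposition}\label{prop:corner}
If $i\neq j$, then $E_{ii}\lk E_{ij}$.
\end{proposition}

\begin{proof}
Put $P:=E_{ii}+E_{jj}$ and $H:=E_{ii}-E_{jj}$, and let $(N,M)$ be any of the pairs
\[
(E_{ij},\,E_{ji}),\qquad(E_{ji},\,E_{ij}),\qquad(H+E_{ij}-E_{ji},\,E_{ji}).
\]
In each case $N$ and $M$ have rank one and square zero, and
\[
MN+NM=P,\qquad\inner MN=1,\qquad\inner PN=0.
\]

We claim that $P\lk N$. By \eqref{eq:basic} and Proposition~\ref{prop:U}, the self-adjoint operator $T:=\opL_{I+2M}=\id+2\opL_M$ is a unit of $\cS$, with inverse
\[
T^{-1}=\opL_{I-2M}(\id+2\opU_M)=\id-2\opL_M+2\opU_M.
\]
Applying Lemma~\ref{lem:rules}(c) to $N\lk N$ gives
\[
N+P\ \lk\ N-P+2M.
\]
Here $\inner{N-P+2M}N=2$ and $\inner{N+P}N=0$. Rule (d), applied to this pair and $N\lk N$, yields $N+P\lk N$. The claim follows by (b).

The matrix $H$ is a linear combination of the three choices of $N$, so $H\lk P$ by (b). We also have $P\lk E_{ij}$, $\inner PP=2$ and $\inner H{E_{ij}}=0$, so $H\lk E_{ij}$ by (d). Finally, (b) gives $E_{ii}=\frac12(P+H)\lk E_{ij}$.
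\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Starting from Proposition~\ref{prop:corner}, we apply Lemma~\ref{lem:rules}(d) three times. First, for $i\ne j$, the pairs $E_{ii}\lk E_{ij}$ and $E_{ji}\lk E_{jj}$ give $E_{ii}\lk E_{jj}$. Second, for $i\notin\{1,j\}$, the pairs $E_{11}\lk E_{ii}$ and $E_{ii}\lk E_{ij}$ give $E_{11}\lk E_{ij}$. Thus $E_{11}$ is linked to every other matrix unit. Third, if $E,F\neq E_{11}$ are matrix units with $\inner EF=0$, then $E\lk E_{11}$ and $E_{11}\lk F$ give $E\lk F$.

Hence $\cS$ contains $\id+t\,E_{ij}\otimes E_{\ell k}$ whenever $(i,j)\ne(k,\ell)$ and $t\in\K$. This operator sends $E_{k\ell}$ to $E_{k\ell}+tE_{ij}$ and fixes the other matrix units. These are all the elementary matrices with respect to the standard basis of $V$, and every element of $\SL(V)$ is a product of them.
\end{proof}

\section{Determinants and singular operators}\label{sec:det}

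To pass from $\SL(V)$ to $\GL(V)$, we need one element of $\cS$ with each nonzero determinant. We do not need to know in advance that this element is a unit.

\begin{proposition}\label{prop:det}
Every $a\in\K^\times$ is the determinant of an element of $\cS$.
\end{proposition}

\begin{proof}
Let $D$ be the set of nonzero determinants of elements of $\cS$. It is closed under multiplication, and it contains $\det(b\id)=b^{n^2}$ for every $b\in\K^\times$. If $d\in D$, then $d^{-1}=d^{\,n^2-1}(d^{-1})^{n^2}\in D$. So $D$ is a subgroup of $\K^\times$.

The operator $2\opL_A$ is the Kronecker sum of $A$ and its transpose. Triangularizing these two matrices over an algebraic closure shows that $\det\opL_A=\prod_{i,j}\frac12(\lambda_i+\lambda_j)$, where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $A$. Given $\tau,\delta\in\K$, take $A:=\diag(B,I_{n-2})$, where $B$ is the companion matrix of $z^2-\tau z+\delta$. The eigenvalues of $A$ are $\lambda,\mu,1,\dots,1$, with $\lambda+\mu=\tau$ and $\lambda\mu=\delta$. Therefore
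\[
f(\tau,\delta):=\det\opL_A=c\,\delta\,\tau^2(1+\tau+\delta)^{2n-4},
\qquad c:=4^{-(2n-3)}.
\]
Choosing $\delta=-1$ or $\tau=-1$ turns this into a monomial: for every $a\in\K^\times$, the group $D$ contains
\[
f(a,-1)=-c\,a^{2n-2}\qquad\text{and}\qquad f(-1,a)=c\,a^{2n-3}.
\]
It therefore contains their quotient $-a$. Since $a$ was arbitrary, $D=\K^\times$.
\end{proof}

The last step is the same as in \cite[Section~4]{GKT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $T\in\GL(V)$, choose $T_0\in\cS$ with $\det T_0=\det T$. Then $T=T_0(T_0^{-1}T)\in\cS$ by Theorem~\ref{thm:SL}. Thus $\GL(V)\subseteq\cS$.

Two operators of equal rank differ by invertible factors on the left and right. So if $\cS$ contains one operator of a given rank, it contains all of them. The operator $m(0)$ has kernel $\K E_{11}$, and hence rank $n^2-1$. Consequently $\cS$ contains each projection that kills one matrix unit and fixes the others. Products of these projections have every rank from $0$ to $n^2-1$, so $\cS=\End_\K(V)$.
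\end{proof}

\section{Concluding remarks}

\begin{remark}[The role of the diagonal unit]
The proof distinguishes between fields only in Proposition~\ref{prop:U}, where characteristic zero calls for the unit $m(-6)$. Some factor other than the operators $\opL_{I+N}$ with $N^2=0$ is unavoidable there. Indeed, let $n=2$ and let $\K$ be an ordered field. A calculation for $N=E_{12}$, followed by a similarity, gives
\[
\det\bigl(\opL_{I+N}(X)\bigr)=\det X+\tfrac14\inner NX^2
\qquad(X\in M_2(\K),\ N^2=0).
\]
So no product of such operators can decrease the determinant of a matrix. However, $\id+\opU_{E_{12}}$ sends $E_{21}$, of determinant $0$, to $E_{12}+E_{21}$, of determinant $-1$.
\end{remark}

\end{document}
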